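\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}{Conjecture}
\newtheorem{prob}{Problem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{step}{Step}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title[Alspach's conjecture holds asymptotically]{Alspach's conjecture on Hamilton decompositions holds asymptotically}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every connected $d$-regular Cayley graph of a finite abelian group contains $(1/2-o(1))d$ edge-disjoint Hamiltonian cycles as $d\to\infty$, uniformly in the group and the generating set. This is the asymptotic form of a conjecture of Alspach from 1984. The same bound holds for Hamiltonian double-rays in one-ended abelian groups, where torsion generators are allowed.
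\end{abstract}

\maketitle

\section{Introduction}

A \emph{Hamilton decomposition} of a finite graph is a partition of its edges into Hamiltonian cycles. The subject began with Walecki's decomposition of the complete graphs of odd order \cite{A08}; its classical results are surveyed in \cite{ABS90}.

Let $\Gamma$ be an abelian group and let $S=-S$ be a finite subset of $\Gamma\setminus\{0\}$. The \emph{Cayley graph} $G(\Gamma,S)$ has vertex set $\Gamma$ and edges $\{x,x+g\}$ for $x\in\Gamma$ and $g\in S$. It is $|S|$-regular, and it is connected exactly when $S$ generates $\Gamma$. A connected Cayley graph of a finite abelian group of order at least three has a Hamiltonian cycle \cite{CQ81}, and much more is expected to be true.

\begin{conj}[Alspach \cite{A84}]\label{c:alspach}
Every connected Cayley graph of even valency on a finite abelian group has a Hamilton decomposition.
\end{conj}

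Bermond, Favaron and Mah\'eo \cite{BFM89} settled valency four, and many cases of valency six are known \cite{D06,FLL96,L94,W14}. The results for larger valency assume some special structure. Liu treated minimal generating sets in groups of odd order \cite{L96}, and a more restricted class of minimal generating sets in groups of even order \cite{L03}. The conjecture also holds for Paley graphs \cite{ABD12} and for groups of order $p^2$ with $p$ prime \cite{ABK14}. A theorem of K\"uhn and Osthus \cite{KO14} covers large robust expanders of linear valency. For a general connected abelian Cayley graph of valency $d$, we know of no published lower bound on the number of edge-disjoint Hamiltonian cycles that is even linear in $d$.

Our main result gives the conjectured number $d/2$ up to a term of smaller order, for all groups and all generating sets.

\begin{theorem}\label{t:main}
Every connected $d$-regular Cayley graph of a finite abelian group contains at least
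\[
\frac d2-O\bigl(d^{\,1-1/(5\log\log d)}\bigr)
\]
edge-disjoint Hamiltonian cycles, where $d\to\infty$ and the implied constant is absolute.
\end{theorem}

The order of the group plays no role in this bound. The graph may be a long thin tube, and all its generators may have order $2$, $3$ or $4$. It may also have a cut of only $d$ edges, as $K_d\,\square\,K_2$ does, in which case the cycles have to use almost every edge of that cut. We do not obtain an exact decomposition, so Conjecture~\ref{c:alspach} itself is not settled here.

In an infinite graph one can ask instead for \emph{Hamiltonian double-rays}, that is, connected $2$-regular spanning subgraphs. Erde, Lehner and Pitz \cite{ELP20} showed that a one-ended Cayley graph of a finitely generated abelian group decomposes into Hamiltonian double-rays if no generator has finite order. They asked whether this hypothesis can be dropped \cite[Problem~1]{ELP20}. Erde and Lehner \cite{EL22} dealt with valency four for all infinite abelian groups. Our second result answers the question of \cite{ELP20} asymptotically.

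\begin{theorem}\label{t:infinite}
Every one-ended, connected, $d$-regular Cayley graph of a finitely generated abelian group contains at least $d/2-O(d^{\,1-1/(5\log\log d)})$ edge-disjoint Hamiltonian double-rays.
\end{theorem}

Like \cite{L94} and \cite{ELP20}, we join cycles by switching on $4$-cycles. Lifting Hamiltonian cycles from a quotient is also an established technique \cite{FLL96,L96}. The difficulty with switchings is that they take edges away from other cycles. We overcome it by setting aside a small proportion of the generators, and using their edges to make a Hamiltonian cycle give up any edge that another one needs.

Section~\ref{s:prelim} collects our tools. In Section~\ref{s:high} we state the \emph{Packing Lemma} and deduce Theorem~\ref{t:main} from it. The Packing Lemma is proved in Section~\ref{s:proof}, and Theorem~\ref{t:infinite} in Section~\ref{s:infinite}. Section~\ref{s:open} contains some open problems.

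\section{Notation and preliminaries}\label{s:prelim}

Logarithms are natural unless a base is shown. We choose one element from each set $\{g,-g\}\subseteq S$, and call the chosen elements the \emph{generators}. An edge $\{x,x+g\}$ is a \emph{$g$-edge}. The $g$-edges form a perfect matching if $2g=0$, and a $2$-factor otherwise. For a subgraph $F$ and $x\in\Gamma$, we write $F+x$ for the translate of $F$ by $x$.

Suppose that a $2$-regular subgraph $F$ contains disjoint edges $xy$ and $x'y'$, and that $xx'$ and $yy'$ are edges outside $F$. The \emph{switching} on this \emph{square} replaces $xy$ and $x'y'$ by the \emph{rungs} $xx'$ and $yy'$. If $xy$ and $x'y'$ lie in different components of $F$, at least one of them finite, then the switching merges these two components.

We use three known results.

\begin{theorem}[Aubert and Schneider \cite{AS82}, see also \cite{ABS90}]\label{t:cycles}
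Every Cartesian product of finitely many cycles has a Hamilton decomposition. In particular, so does the hypercube of any positive even dimension.
\end{theorem}

The second is a special case of a theorem of Molloy and Reed on edge-colouring hypergraphs.

\begin{theorem}[\cite{MR00}]\label{t:MR}
Let $M$ be sufficiently large. Suppose that in a $3$-uniform hypergraph every vertex lies in at most $M$ edges and every pair of vertices lies in at most two edges. Then the edges can be partitioned into at most $M+M^{3/4}$ matchings.
\end{theorem}

The third is the Lov\'asz Local Lemma. The following form is obtained from the general one \cite[Chapter~5]{AS} by giving each event $A$ the weight $2\Pr(A)$.

\begin{lemma}\label{l:LLL}
Consider finitely many independent random variables, and finitely many events each of which is determined by two of the variables. Suppose that, for each variable, the probabilities of the events involving it sum to at most $1/8$. Then with positive probability none of the events occurs.
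\end{lemma}

The next lemma allows us to remove a prescribed edge from a Hamiltonian cycle. Its proof rests on a relation between three perfect matchings of six points, of the kind studied in \cite{CKN18}.

\begin{lemma}[Release Lemma]\label{l:release}
Let $H$ be a $2$-factor of a graph $G$ which contains three vertex-disjoint paths $u_1u_2$, $v_0v_1v_2v_3$ and $w_0w_1w_2w_3$. Suppose that $u_1v_1$, $u_2v_2$ and $v_iw_i$ for $0\le i\le 3$ are edges of $G$ outside $H$. Put
\begin{align*}
H'&=H-\{u_1u_2,v_1v_2,v_2v_3,w_2w_3\}+\{u_1v_1,u_2v_2,v_2w_2,v_3w_3\},\\
H''&=H-\{u_1u_2,v_1v_2,v_0v_1,w_0w_1\}+\{u_1v_1,u_2v_2,v_1w_1,v_0w_0\}.
\end{align*}
\begin{enumerate}
\item If $H$ is a Hamiltonian cycle, then so is at least one of $H'$ and $H''$.
\item If $H$ has no finite component, then the same is true of at least one of $H'$ and $H''$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each of $H'$ and $H''$ replaces the three given paths by three disjoint paths on the same ten vertices, with the same six endvertices. The paths in $H$, $H'$ and $H''$ pair up these endvertices as
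\[
\pi=\{u_1u_2,v_0v_3,w_0w_3\},\quad \pi'=\{u_1v_0,u_2w_0,v_3w_3\},\quad \pi''=\{u_2v_3,u_1w_3,v_0w_0\}.
\]
Thus $\pi'\cup\pi''$ is the hexagon $u_1v_0w_0u_2v_3w_3$, and $\pi$ pairs its opposite vertices.

Two perfect matchings of six points form a hexagon if and only if they have no common pair. Let $\omega$ be a perfect matching which forms a hexagon with $\pi$. We claim that it also forms a hexagon with $\pi'$ or with $\pi''$. Otherwise $\omega$ contains a pair from $\pi'$ and a pair from $\pi''$. These pairs are disjoint, so they are opposite sides of the hexagon $\pi'\cup\pi''$. The third pair of $\omega$ then belongs to $\pi$, a contradiction.

For (1), let $\omega$ be the pairing given by the three remaining arcs of $H$. For (2), the finite remaining arcs give a partial pairing $\omega_0$ such that $\omega_0\cup\pi$ is a union of paths. Add at least one pair to $\omega_0$ to get a perfect matching $\omega$ which forms a hexagon with $\pi$. If $\omega\cup\pi'$ is a hexagon, then $\omega_0\cup\pi'$ has no cycle, and so $H'$ has no finite component. The case of $\pi''$ is the same.
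\end{proof}

\section{The Packing Lemma and a high-level proof of Theorem~\ref{t:main}}\label{s:high}

In this section and the next, $d$ is sufficiently large and
\[
R=\bigl\lfloor d^{\,1/(4\log\log d)}\bigr\rfloor,\qquad L=R^3.
\]

Every Hamiltonian cycle has to leave every coset of every proper subgroup $\Lambda$, and only $|\Lambda|\cdot|S\setminus\Lambda|$ edges leave such a coset. Our key lemma applies when there is plenty of room to do so.

\begin{lemma}[Packing Lemma]\label{l:packing}
Let $\Gamma$ be a finite abelian group and let $S=-S\subseteq\Gamma\setminus\{0\}$ be a generating set with $|S|\le d$. Suppose that every proper subgroup $\Lambda$ of $\Gamma$ satisfies
\begin{equation}\label{e:room}
|\Lambda|\ge Ld\qquad\text{or}\qquad |S\setminus\Lambda|\ge d/R.
\end{equation}
Then $G(\Gamma,S)$ contains at least $|S|/2-19d/R$ edge-disjoint Hamiltonian cycles.
\end{lemma}

If a subgroup violates \eqref{e:room}, then few generators lie outside it. We can then afford to use these generators only for joining cycles that were found inside the cosets of the subgroup. The next lemma does this, by a construction familiar from work on Cartesian products \cite{S91}.

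\begin{lemma}\label{l:lift}
Let $G(\Gamma,S)$ be finite and connected, and let $\Delta$ be a proper subgroup of sufficiently large order $M$. If $G(\Delta,S\cap\Delta)$ has $a$ edge-disjoint Hamiltonian cycles, then $G(\Gamma,S)$ has at least $a(1-4M^{-1/4})$ of them.
\end{lemma}

\begin{proof}
Call the cycles $C_1,\dots,C_a$. Form the hypergraph on $\{1,\dots,a\}\sqcup\Delta$ with an edge $\{i,x,y\}$ for every $i$ and every edge $xy$ of $C_i$. Since $2a<M$, Theorem~\ref{t:MR} partitions its $aM$ edges into at most $M+M^{3/4}$ matchings. Each of these has at most $a$ edges, so the two largest both have at least
\[
\frac{a(M-1)}{M+M^{3/4}}\ge a(1-2M^{-1/4})
\]
edges. Hence there is a set $I$ of at least $a(1-4M^{-1/4})$ indices, with distinct edges $e_i$ and $f_i$ of $C_i$ for each $i\in I$, such that $\{e_i\colon i\in I\}$ and $\{f_i\colon i\in I\}$ are both matchings.

The Cayley graph of $\Gamma/\Delta$ has a Hamiltonian path \cite{CQ81}. So there are coset representatives $y_0,\dots,y_{N-1}$ for $\Delta$ with $y_{j+1}-y_j\in S$ for all $j<N-1$. For $i\in I$, start with the cycles $C_i+y_j$. Join consecutive ones by switching at $e_i+y_j$ and $e_i+y_{j+1}$ when $j$ is even, and at $f_i+y_j$ and $f_i+y_{j+1}$ when $j$ is odd. The result is a Hamiltonian cycle. Different indices $i$ use different rungs, because the $e_i$ form a matching and so do the $f_i$.
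\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main} given Lemma~\ref{l:packing}]
Let $|S|=d$ and $\Delta_0=\Gamma$. As long as possible, choose a proper subgroup $\Delta_{j+1}$ of $\Delta_j$ with
\[
|\Delta_{j+1}|<Ld\qquad\text{and}\qquad |(S\cap\Delta_j)\setminus\Delta_{j+1}|<d/R.
\]
After $j\ge1$ steps we have $d-jd/R<|\Delta_j|<Ld/2^{j-1}$. This is impossible for $j=\lceil\log_2L\rceil+2$, so the process stops after $O(\log R)$ steps. Let $\Delta$ be the last subgroup. Then $|S\cap\Delta|\ge d-O(d\log R/R)$.

The set $S\cap\Delta$ generates $\Delta$. This is clear if $\Delta=\Gamma$. Otherwise $|\Delta|<Ld$, and if $\gen{S\cap\Delta}$ were smaller than $\Delta$ we could have made one more step. So the Packing Lemma applies to $G(\Delta,S\cap\Delta)$, and gives $d/2-O(d\log R/R)$ edge-disjoint Hamiltonian cycles there. If $\Delta\ne\Gamma$, we apply Lemma~\ref{l:lift}. As $|\Delta|\ge d/2$, this costs a further $O(d^{3/4})$ cycles. Both error terms are $O(d^{\,1-1/(5\log\log d)})$.
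\end{proof}

\section{Proof of the Packing Lemma}\label{s:proof}

\subsection{Blanket assumption}
For the whole of this section, $\Gamma$ and $S$ satisfy the hypotheses of Lemma~\ref{l:packing}, and $G=G(\Gamma,S)$.

\subsection{Overview of proof}
In Step~\ref{st:blocks} we group almost all generators into \emph{blocks}, in each of which seventeen generators are declared \emph{spare}. In Step~\ref{st:towers} we decompose the edges of the other generators into $2$-factors whose cycles have length at least $L$. Each of these $2$-factors comes with a plan for merging its cycles by switchings, and each switching in the plan can be made in many positions.

The rungs of a switching will often belong to another $2$-factor. That $2$-factor must then give them up, which it can do by the Release Lemma, using the spare generators of its block. In Step~\ref{st:kits} we choose the positions of all switchings so that no two of these operations interfere. In Step~\ref{st:cycles} we carry them out.

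\subsection{Grouping the generators}

\begin{defn}
A \emph{block} consists of seventeen \emph{spare} generators $t_0,\dots,t_{16}$ and between $R$ and $2R$ further generators. The latter are called \emph{active}, and are partitioned into \emph{cells} of size at most $R$. We write $\Theta$ for the list of $33$ elements
\[
0,\quad t_a,\quad t_a+t_0\qquad(1\le a\le16).
\]
A block must be of one of the following two types.
\begin{itemize}
\item \emph{Long.} Every cell is a single generator $g$ of order at least $L$, and no two entries of $\Theta$ differ by $jg$ with $|j|\le3$.
\item \emph{Short.} There are $n\ge2$ and $z\in\Gamma$ such that $nx=z$ for every generator $x$ of the block. Every cell $\{g_1,\dots,g_r\}$ has $r$ even and $n^r\ge L$, and the images of $t_0,\dots,t_{16},g_1,\dots,g_r$ in $\Gamma/\gen z$ generate a copy of $\Z_n^{17+r}$.
\end{itemize}
\end{defn}

The generators of a short block may be pictured as the petals of a sunflower with kernel $\gen z$. The argument that finds them is modelled on the usual proof of the Sunflower Lemma.

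\begin{lemma}\label{l:sunflower}
Every set of at least $d/R$ generators, each of order less than $L$, contains a short block.
\end{lemma}

\begin{proof}
By the choice of $R$ we have $d/R\ge L^{24+\log\log_2L}$. So for some $m<L$, at least $L^{23+\log\log_2L}$ of the generators have order $m$. For $2\le n\le m$, let $r(n)$ be the least even integer with $n^{r(n)}\ge L$. Then $r(n)\le\log L/\log n+2\le R$.

We maintain a divisor $n$ of $m$ and a set $A$ of generators on which $g\mapsto ng$ is constant. Initially $n=m$, and $A$ consists of the generators of order $m$. Suppose that, for some prime $p$ dividing $n$, the map $g\mapsto(n/p)g$ is constant on a subset of $A$ of size at least $|A|/p^{r(n)+19}$. Then we replace $A$ by this subset and $n$ by $n/p$. We repeat this as long as possible.

Let $n_1>n_2>\cdots$ be the successive values of $n$, and let $p_i=n_i/n_{i+1}$. The $i$th replacement divides $|A|$ by at most
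\[
p_i^{r(n_i)+19}\le p_i^{21}\,L^{\log p_i/\log n_i}.
\]
The product of the $p_i$ is less than $L$. If $n_{i+1}\ge2$, then
\[
\frac{\log p_i}{\log n_i}=1-\frac{\log n_{i+1}}{\log n_i}\le\log\frac{\log n_i}{\log n_{i+1}},
\]
and if $n_{i+1}=1$ the left-hand side equals $1$. Hence $\sum_i\log p_i/\log n_i\le1+\log\log_2L$. Altogether $|A|$ is divided by at most $L^{22+\log\log_2L}$, and so $|A|\ge L$ at the end. In particular the final $n$ is at least $2$, because $g\mapsto g$ is injective.

Let $z$ be the common value of $ng$ on the final set $A$, and put $r=r(n)$. Let $\Lambda$ be any subgroup generated by $z$ and at most $r+16$ members of $A$. For a prime $p$ dividing $n$, at most $p^{r+17}$ elements $y\in\Lambda$ satisfy $py=z$. Since the process has stopped, fewer than $|A|/p^2$ members $g$ of $A$ therefore have $(n/p)g\in\Lambda$. As $\sum_pp^{-2}<1/2$, at least $L/2$ members of $A$ have order exactly $n$ modulo $\Lambda$.

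Now choose $t_0,\dots,t_{16}\in A$ in turn, each of order $n$ modulo the subgroup generated by $z$ and its predecessors. Then build cells of size $r$ until there are at least $R$ active generators. Each new member of a cell is taken to be an unused element of $A$ of order $n$ modulo the subgroup generated by $z$, the spare generators and the earlier members of that cell. This is possible since $L/2>2R+17$. The spare generators and one cell are then $17+r$ elements of $\Gamma/\gen z$, of order dividing $n$, which generate a group of order $n^{17+r}$. This group must be $\Z_n^{17+r}$.
\end{proof}

\begin{step}[Blocks]\label{st:blocks}
There are disjoint blocks which together contain all but at most $2d/R$ of the generators.
\end{step}

\begin{proof}
Every set of at least $d/R$ generators of order at least $L$ contains a long block. Indeed, choose any $R$ of them to be active, and then choose $t_0,\dots,t_{16}$ in turn. At each choice the condition on $\Theta$ excludes fewer than $500R$ values, and $d/R\ge600R$. Using this and Lemma~\ref{l:sunflower}, we remove blocks until fewer than $d/R$ generators of each kind remain.
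\end{proof}

Fix these blocks. There are at most $d/R$ of them, so all but at most $19d/R$ generators are active.

\subsection{Factors with long cycles}

\begin{defn}
A \emph{tower} consists of a cycle $Z$ of $G$, sets $V_0=V(Z),V_1,\dots,V_h$, generators $g_1,\dots,g_h$ and integers $n_1,\dots,n_h\ge2$, such that each $V_s$ is the disjoint union of the sets $V_{s-1}+qg_s$ with $0\le q<n_s$. The \emph{factor} of the tower is the union of the disjoint cycles
\[
Z+q_1g_1+\dots+q_hg_h\qquad(0\le q_s<n_s).
\]
Its vertex set is $V_h$, and the tower is \emph{complete} if $V_h=\Gamma$. We say that \emph{level} $s$ \emph{uses} the generator $g_s$ and has \emph{weight} $1/|V_{s-1}|$.
\end{defn}

The sets $V_s$ at least double in size at each level. So if $Z$ has length at least $L$, the weights of the levels sum to at most $2/L$.

\begin{step}[Towers]\label{st:towers}
The edges of each cell can be decomposed into the factors of complete towers whose cycles have length at least $L$, in such a way that the following hold.
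\begin{enumerate}
\item\label{i:inv} Each factor $F$ is invariant under translation by the spare generators of its block.
\item\label{i:sep} For each path $P$ with three edges in $F$, the $33$ paths $P+\theta$ with $\theta\in\Theta$ are pairwise vertex-disjoint.
\item\label{i:weight} For each generator $g$, the levels of all towers that use $g$ have total weight at most $8R/L$.
\end{enumerate}
\end{step}

\begin{proof}
We first treat the edges of a cell inside a suitable subgroup $D$. For a cell $\{g\}$ of a long block, let $D=\gen g$, and take the cycle formed by the $g$-edges in $D$, as a tower with no levels.

For a cell $\{g_1,\dots,g_r\}$ of a short block, let $W=\gen{t_0,\dots,t_{16}}$ and $D=W+\gen{g_1,\dots,g_r}$. Then $z\in W$ and $D/W\cong\Z_n^r$. Consider the graph formed by the edges of the cell inside $D$, and its quotient under translation by $W$. The quotient is
\begin{itemize}
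\item the product of $r$ cycles of length $n$, if $n\ge3$;
\item the $r$-dimensional hypercube, if $n=2$ and $z=0$;
\item that hypercube with every edge doubled, if $n=2$ and $z\ne0$.
\end{itemize}
In each case Theorem~\ref{t:cycles} gives a Hamilton decomposition of the quotient. The preimage $F_0$ of one of its cycles is a $W$-invariant $2$-regular graph on $D$. Each cycle of $F_0$ projects onto the whole of $D/W$. So these cycles have length at least $n^r\ge L$, and $W$ permutes them transitively. Let $Z$ be one of them and let $W_0$ be its stabiliser in $W$. Adjoining spare generators one at a time gives a strictly increasing chain $W_0<W_1<\dots<W_h=W$. The sets $V_s=V(Z)+W_s$ form a tower with factor $F_0$. We call its levels \emph{inner}.

We now complete the towers, one cell at a time. All towers of a cell currently end in the same subgroup $V$, initially $V=D$. While $V\ne\Gamma$, we choose a generator $g\notin V$ and add the level $V+\gen g$ to all of them. Since they receive the same new levels, their factors decompose the edges of the cell in the end. The generator is chosen as follows.
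\begin{itemize}
\item If $|V|\ge Ld$, we take any generator outside $V$, and call the new levels \emph{high}.
\item If $|V|<Ld$, we call the new levels \emph{low}. By \eqref{e:room} there are at least $d/(2R)$ generators outside $V$. We take one for which the low levels that already use it have least total weight.
\end{itemize}

In a long block, a factor consists of all $g$-edges for some $g$, so (\ref{i:inv}) and (\ref{i:sep}) follow from the definition. In a short block, a factor restricts to a translate of $F_0$ on each coset of $D$, which gives (\ref{i:inv}). A path in it stays within one coset of $\gen{g_1,\dots,g_r}$, and the entries of $\Theta$ lie in distinct cosets of this subgroup. This gives (\ref{i:sep}).

It remains to check (\ref{i:weight}). There are at most $d/2$ towers, with at most $2R$ in a block and at most $R$ in a cell. The inner levels that use a given generator all come from one block, so their weight is at most $4R/L$. The high levels of one tower have weight at most $2/(Ld)$, so all high levels together have weight at most $1/L$. All low levels together have weight at most $d/L$. Thus, whenever a generator is chosen for new low levels, its earlier low levels have weight at most $2R/L$, and the new ones add at most $R/L$. The sum of these three contributions is at most $8R/L$.
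\end{proof}

From now on, a \emph{factor} is one of the $2$-factors of $G$ found in Step~\ref{st:towers}. They are edge-disjoint, and there are at least $|S|/2-19d/R$ of them. Edges of spare generators lie in no factor.

\subsection{Choosing the switchings}

Let $F$ be a factor, and let $s$ be a level of its tower. The \emph{demands} of this level are the sets
\[
U=V_{s-1}+qg_s+\sum_{j>s}q_jg_j\qquad(0\le q\le n_s-2,\ \ 0\le q_j<n_j),
\]
each labelled by $F$ and $s$. The demands of one level are pairwise disjoint. For a demand $U$, the sets $U$ and $U+g_s$ are disjoint unions of cycles of $F$, and $F[U+g_s]=F[U]+g_s$. So each of the $|V_{s-1}|$ edges $f$ of $F[U]$ determines a square, consisting of $f$, $f+g_s$ and two rungs, which are $g_s$-edges.

Next, let $e=u_1u_2$ be an edge of a factor $F'$, and extend it to the path $u_0u_1u_2u_3$ in $F'$. For $1\le a\le16$, put $v_i=u_i+t_a$ and $w_i=v_i+t_0$, where the spare generators are those of the block of $F'$. The $a$th \emph{detour} of $e$ is the set of the following twelve edges:
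\begin{itemize}
\item the six edges of the paths $v_0v_1v_2v_3$ and $w_0w_1w_2w_3$, which lie in $F'$ by Step~\ref{st:towers}(\ref{i:inv});
\item the six spare edges $u_1v_1$, $u_2v_2$ and $v_iw_i$ for $0\le i\le3$.
\end{itemize}
By Step~\ref{st:towers}(\ref{i:sep}), the sixteen detours of $e$ are pairwise disjoint and do not contain $e$.

For each demand $U$ and each edge $f$ of $F[U]$ we fix a \emph{kit}. It consists of the four edges of the square at $f$, together with one detour for each rung that lies in a factor. We choose these detours to be disjoint from the square and from each other. This is possible, since a detour has to avoid at most $3+12$ edges. A kit has at most $28$ edges.

\begin{step}[Kits]\label{st:kits}
One can choose a kit for every demand so that the chosen kits are pairwise edge-disjoint.
\end{step}

\beg{proof}
For each demand $U$, independently, choose an edge $f$ of $F[U]$ uniformly at random and take its kit. The \emph{load} of an edge $e$ of $G$ is the expected number of chosen kits containing it. There are three contributions.

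First, $e$ may play the role of $f$ or $f+g_s$. It lies in at most one factor, and at each level of that factor it can play each role for at most one demand. This contributes at most $4/L$.

Secondly, $e$ may be a rung. Fix a level of some factor $F$ that uses the generator of $e$. If $e$ is a rung of the square at $f$, then $f$ is one of the at most four edges of $F$ incident with $e$, and $f$ determines the demand. By Step~\ref{st:towers}(\ref{i:weight}), the contribution is at most $32R/L$.

Thirdly, $e$ may lie in a detour of a rung $e'=u_1u_2$. Then the generator of $e$ determines the block involved, and some endvertex of $e$ has the form $u_i+\theta$ with $0\ne\theta\in\Theta$. There are $2$ choices for the endvertex, $32$ for $\theta$, at most $2R$ for the factor containing $e'$, and then $4$ for $e'$. By the previous paragraph, the contribution is at most $512R\cdot32R/L$.

So every edge has load at most $2\cdot10^4R^2/L=2\cdot10^4/R$. For each pair of demands, consider the event that their chosen kits share an edge. For a fixed demand, the probabilities of the events involving it sum to at most $28\cdot2\cdot10^4/R\le1/8$. Lemma~\ref{l:LLL} completes the proof.
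\end{proof}

\subsection{Building the cycles}

\begin{step}[Cycles]\label{st:cycles}
The graph $G$ contains edge-disjoint Hamiltonian cycles $H_F$, one for each factor $F$.
\end{step}

\begin{proof}
We treat each factor $F$ separately. First we perform the switchings on the chosen squares of all demands of $F$, level by level, ignoring for the moment that their rungs may belong to other factors. These squares are edge-disjoint. By induction on $s$, once the first $s$ levels have been dealt with, the vertex sets of the cycles are exactly the sets $V_s+\sum_{j>s}q_jg_j$. Indeed, the switchings of level $s$ join the $n_s$ cycles inside each such set, one after another. We thus obtain a Hamiltonian cycle.

Now consider in turn each edge $e$ of $F$ that is a rung of a chosen square, together with the detour of $e$ in that kit. By the choice of the kits, no earlier operation has involved $e$ or any edge of this detour. So the current cycle contains $e$ and the six $F$-edges of the detour, and none of its six spare edges. By Lemma~\ref{l:release}(1), we can pass to a Hamiltonian cycle that avoids $e$, changing only $e$ and edges of the detour. Let $H_F$ be the cycle obtained at the end.

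Every edge of $H_F$ is of one of three kinds:
\begin{itemize}
\item an edge of $F$ that is not a rung of any chosen square;
\item a rung of the square chosen for a demand of $F$;
\item a spare edge in a chosen detour of an edge of $F$.
\end{itemize}
The factors are edge-disjoint and contain no spare edges, and all chosen squares and detours are pairwise disjoint. Hence the cycles $H_F$ are edge-disjoint.
\end{proof}

As there are at least $|S|/2-19d/R$ factors, this proves the Packing Lemma.

\section{One-ended Cayley graphs}\label{s:infinite}

In a one-ended group there is always unused space far away, and so the Release Lemma can be applied greedily. The next lemma reduces the infinite problem to the finite one, at a cost of three double-rays. Its proof follows the scheme of the Covering Lemma of \cite{ELP20}, with the Release Lemma providing the rungs.

Recall that a finitely generated abelian group is one-ended if and only if it has rank at least two. We call two elements \emph{independent} if they generate a copy of $\Z^2$.

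\begin{lemma}\label{l:infinite}
Let $G=G(\Gamma,S)$ be connected and one-ended, with $b$ generators of infinite order. Let $T$ be the subgroup generated by the remaining generators. If $G(T,S\cap T)$ has $a$ edge-disjoint Hamiltonian cycles, then $G$ has at least $a+b-3$ edge-disjoint Hamiltonian double-rays.
\end{lemma}

\begin{proof}
If $b=2$, call the two generators of infinite order $s$ and $t$. If $b\ge3$, choose independent generators $s,s'$ and a third generator $t$ of infinite order. Exchanging $s$ and $s'$ if necessary, we may assume that $t$ is independent of $s$. The $s$-edges and $s'$-edges will serve as spare edges.

We first construct at least $a+b-3$ edge-disjoint $2$-factors. Each factor $F$ will have the following form. There are a subgroup $K$, a double-ray $\sigma$ with vertex set $K$, a generator $s_F\in\{s,s'\}$ of infinite order modulo $K$, and a set $P$ of coset representatives for $K$, such that
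\[
F=\bigcup_{\rho\in P}(\sigma+\rho),\qquad P+s_F=P,\qquad G[P]\text{ is connected.}
\]
Given $K$ and $s_F$, such a set $P$ exists: lift a spanning tree of the Cayley graph of $\Gamma/(K+\gen{s_F})$ to $G$, and add all multiples of $s_F$ to its vertices. We call the double-rays $\sigma+\rho$ the \emph{strands} of $F$.

For each generator $g\notin\{s,s',t\}$ of infinite order, take the factor consisting of all $g$-edges. Here $K=\gen g$, and $s_F$ is chosen independent of $g$.

Next, let $C_1,\dots,C_a$ be the given cycles. Choose ordered edges $(x_i,y_i)$ of $C_i$ such that the $x_i$ are distinct and the $y_i$ are distinct. This can be done greedily, since at most $4(a-1)<2|T|$ of the $2|T|$ ordered edges of $C_i$ are ever excluded. For each $i$, take the paths $(C_i-x_iy_i)+jt$ for $j\in\Z$. Join the $j$th path to the next by the $t$-edge from $y_i+jt$ if $j$ is even, and by the $t$-edge from $x_i+jt$ if $j$ is odd. This gives $a$ edge-disjoint double-rays with vertex set $K=T+\gen t$. Using $s_F=s$ and the same set $P$ for all of them, we obtain $a$ further factors.

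Call a family of edge-disjoint $2$-factors, indexed like the initial one, \emph{good} if no member has a finite component, and each member differs from the corresponding initial factor in only finitely many edges.

\begin{claim}\label{cl:cover}
Let a good family, one of its members $F$ and a finite set $X\subseteq\Gamma$ be given. Then there is a good family which agrees with the given one on $G[X]$, and in which one component of the member corresponding to $F$ covers $X$.
\end{claim}

Let $Y\supseteq X$ be a finite set containing the endvertices of all edges changed so far. Let $\sigma$, $P$ and $s_F$ be the data of the initial version of $F$. Choose a finite set $A\subseteq P$ such that
\begin{itemize}
\item $G[A]$ is connected and has a perfect matching of $s_F$-edges, and
\item the strands $\sigma+\rho$ with $\rho\in A$ cover $Y$, and at least one of them avoids $Y$.
\end{itemize}
Choose also $\rho^*\in P\setminus A$ with a neighbour in $A$, and a finite subpath $\sigma_0$ of $\sigma$ with $Y\subseteq V(\sigma_0)+A$.

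An edge $\rho\rho'$ of $G[P]$ and an edge $f$ of $\sigma$ determine a square on $f+\rho$ and $f+\rho'$. On each of the two tails of $\sigma$ outside $\sigma_0$, reserve one such square for every edge of $G[A]$. On one tail, reserve also a square for an edge from $A$ to $\rho^*$. Beyond all of these, reserve on each tail one further square, called a \emph{cap}, for every edge of the perfect matching. By going far enough along $\sigma$, we can ensure that all reserved squares have distance at least $10$ from $Y$ and from each other.

Switch on all caps. The parts of the strands between the caps now form finite cycles, and all other components are double-rays. For $\rho\in A$, the strand $\sigma+\rho$ has a left and a right \emph{segment}, running from $\sigma_0+\rho$ to a cap. Each finite cycle contains a segment, since $F$ had no finite cycle before. Whenever two segments on the same side, indexed by adjacent vertices of $G[A]$, lie in different cycles, we merge these cycles by switching on the reserved square. As $G[A]$ is connected, eventually all left segments lie in one cycle and so do all right segments. The strand that avoids $Y$ shows that these cycles coincide. Finally, switch on the square reserved for $\rho^*$. This merges the cycle into the double-ray $\sigma+\rho^*$. Now $F$ has no finite component, and one of its components covers $X$.

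It remains to remove the rungs that we used from the other factors. Let $e$ and $e'$ be the rungs of one square, and suppose that at least one of them lies in another factor. Both rungs have the same generator. So all factors containing one of them have the same subgroup $K'$ and the same generator $s''\in\{s,s'\}$ in their initial data, and the generator of the rungs lies in $K'$. Choose a homomorphism $\varphi\colon\Gamma\to\Z$ with $\varphi(K')=0$ and $\varphi(s'')>0$. It is constant on each rung, and we may assume that $\varphi(e)\le\varphi(e')$.

If $e'=u_1u_2$ lies in another factor, extend it to a path $u_0u_1u_2u_3$ of that factor, and apply Lemma~\ref{l:release}(2) with $v_i=u_i+s''$ and $w_i=u_i+2s''$. Do the same for $e$, with $-s''$ in place of $s''$. Near the square these factors still agree with their initial versions, which are invariant under $s''$, and they contain no $s''$-edges. So the lemma applies. The values of $\varphi$ show that the two applications involve disjoint sets of edges, and neither uses an edge of $F$. Applications belonging to different squares are far from each other and from $Y$. This proves Claim~\ref{cl:cover}.

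Now enumerate $\Gamma$, and take the factors in cyclic order. At stage $n$, let $X_n$ be a finite set containing the first $n$ vertices and all paths recorded so far. Apply Claim~\ref{cl:cover} to $X_n$ and the current factor. Then record a finite path of that factor which covers $X_n$, and which extends its previously recorded path at both ends. Recorded paths are never changed later. So the paths recorded for one factor have a Hamiltonian double-ray as their union, and these double-rays are edge-disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:infinite}]
In the notation of Lemma~\ref{l:infinite}, we have $d=|S\cap T|+2b$. If $|S\cap T|\ge\sqrt d$, then Theorem~\ref{t:main} allows us to take $a\ge|S\cap T|/2-O(d^{\,1-1/(5\log\log d)})$. Otherwise we take $a=0$. In both cases $a+b-3$ is as large as claimed.
\end{proof}

\section{Open Problems}\label{s:open}

The size of $R$ is limited mainly by Lemma~\ref{l:sunflower}. A cyclic group has fewer than $L^2$ elements of order less than $L$. So for circulant graphs one can take $R=\lfloor d^{1/7}\rfloor$ and use only long blocks, and the error term in Theorem~\ref{t:main} becomes $O(d^{6/7}\log d)$. Our method needs many spare generators in any case, and the next step towards Conjecture~\ref{c:alspach} would be to make do with boundedly many.

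\begin{prob}
Is there a constant $C$ such that every connected $d$-regular Cayley graph of a finite abelian group has at least $d/2-C$ edge-disjoint Hamiltonian cycles?
\end{prob}

By Lemma~\ref{l:infinite}, a positive answer would carry over to one-ended groups. For two-ended groups, parity can rule out a decomposition into Hamiltonian double-rays \cite{EL22}, but there is no evident obstruction to an approximate one.

\begin{prob}
Does every connected $d$-regular Cayley graph of a two-ended abelian group contain $(1/2-o(1))d$ edge-disjoint Hamiltonian double-rays?
\end{prob}

\end{document}
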